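\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\Gm{{\mathbb G_m}}
\def\GL{{\mathrm{GL}}}
\def\SL{{\mathrm{SL}}}
\def\Gal{{\mathrm{Gal}}}
\def\Aut{{\mathrm{Aut}}}
\def\Ad{{\mathrm{Ad}}}
\def\ad{{\mathrm{ad}}}
\def\Ind{{\mathrm{Ind}}}
\def\fa{{\mathfrak a}}
\def\fc{{\mathfrak c}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fl{{\mathfrak l}}
\def\fm{{\mathfrak m}}
\def\fs{{\mathfrak s}}
\def\ft{{\mathfrak t}}
\def\fz{{\mathfrak z}}
\def\fsl{{\mathfrak{sl}}}

\title{On $p$-adic Galois Representations with Open Image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
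\newtheorem{rem}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exmp}[theo]{Example}
\newtheorem{ques}[theo]{Question}

\begin{document}

\begin{abstract}
We study which $p$-adic Lie groups are, up to commensurability, Galois groups over $\QQ$. For every prime $p$ we construct representations of the absolute Galois group of $\QQ$, ramified only at $p$, with open image in $\GL_n(\QQ_p)$ or in any adjoint semisimple group over $\QQ_p$ without compact factors, split or not. If ramification at $2$ is allowed, we realize every simple $p$-adic Lie algebra that has an automorphism of order two. The remaining simple algebras come from division algebras of odd degree. We realize them over every imaginary quadratic field, and show that some of them cannot be realized over $\QQ$ with ramification only at $p$.
\end{abstract}

\maketitle

{\small \tableofcontents}

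\section{Introduction}

The inverse Galois problem has a $p$-adic counterpart, in which finite groups are replaced by compact $p$-adic Lie groups. Such a group is determined up to commensurability by its Lie algebra, so the first thing to ask is which Lie algebras one can obtain. We say that a Lie algebra $\fg$ over $\QQ_p$ \emph{occurs} over a number field $k$ if there is a Galois extension $L/k$ whose group is a $p$-adic Lie group with Lie algebra $\fg$. Geometry supplies many examples, beginning with the Tate module of an elliptic curve. It is much harder to prescribe the type of $\fg$, its form over $\QQ_p$ and the ramification of $L$ all at once. Throughout, ramification refers to finite primes only.

The systematic study of this problem began with Greenberg \cite{Gr}. He constructed representations $G_\QQ\to\GL_n(\ZZ_p)$ with open image, ramified only at $p$, for regular primes $p$ that are large compared with $n$. Cornut and J.~Ray \cite{CR} extended this to split simple adjoint groups, again for large regular primes, and Katz \cite{Ka} found motivic examples for $\GL_n$ with $n\geq 6$ even and $p\equiv 1$ modulo $3$ or $4$. Maire \cite{Ma} treated $\GL_n$ for all $n$ and all odd $p$, with additional ramification at $2$ when $p\equiv 1\pmod 4$. A.~Ray \cite{Ra1,Ra2} obtained large image in $\GL_n$ with ramification only at $p$ for $p\geq 7$, assuming a weak form of Vandiver's conjecture when $p\equiv 1\pmod 4$. Tang \cite{Ta} treated split reductive groups for $p$ large in terms of the group. To have ramification only at $p$, he also needs $p$ to be large in terms of its index of irregularity. Our aim is to remove all conditions on $p$, and to include the groups that are not split.

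A simple Lie algebra over $\QQ_p$ is called \emph{isotropic} if its adjoint group contains $\Gm$. By a theorem of Kneser \cite[Theorem 6.5]{PR}, the other simple algebras are the algebras $\fsl_1(D)$ of elements of reduced trace zero in a central division algebra $D$ of degree $n\geq 2$ over a finite extension $E/\QQ_p$. We call a simple algebra \emph{involution-free} if it has no automorphism of order two. By Lemma \ref{involutions}, this happens exactly for $\fsl_1(D)$ with $n$ and $|\Aut(E/\QQ_p)|$ both odd. The main theorem reads as follows.

\begin{theo}\label{main}
Let $p$ be any prime and $\fg$ a semisimple Lie algebra over $\QQ_p$.
\begin{enumerate}
\item[(i)] If all simple ideals of $\fg$ are isotropic, then $\fg$ occurs over $\QQ$ for an extension unramified outside $p$.
\item[(ii)] If no involution-free simple algebra has multiplicity exactly one in $\fg$, then $\fg$ occurs over $\QQ$ for a finitely ramified extension.
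\item[(iii)] In all cases, $\fg$ occurs over every imaginary quadratic field for an extension unramified outside $p$.
\end{enumerate}
\end{theo}

The hypothesis in (i) cannot simply be dropped, as we show in Section \ref{Section-Remaining}. For $p=2$ we get an exact answer there: a simple Lie algebra over $\QQ_2$ occurs over $\QQ$ with ramification only at $2$ if and only if it has an automorphism of order two. We do not decide whether the involution-free simple algebras occur over $\QQ$ when more ramification is allowed.

Part (i) comes from a statement about groups.

\begin{theo}\label{groups}
Let $p$ be any prime and $G$ a connected reductive group over $\QQ_p$ whose center has dimension at most one. Suppose that there is a cocharacter $\lambda:\Gm\to G$ over $\QQ_p$ such that $\lambda(-1)$ has non-trivial image in every $\QQ_p$-simple factor of $G^{\mathrm{ad}}$. Then there is a continuous homomorphism $\rho:G_\QQ\to G(\QQ_p)$, unramified outside $p$, with open image. One can arrange that the inertia group at $p$ already has open image.
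\end{theo}

This applies, for all $p$, to $\GL_n$, to $\mathrm{GSp}_{2n}$, to every split almost simple group other than $\SL_2$, and to every adjoint group with isotropic simple factors. The bound on the center is necessary, because $\QQ$ has only one $\ZZ_p$-extension. As in Greenberg's work, the representations are not claimed to come from geometry.

Over larger fields the construction needs no semisimplicity. Write $r_2$ for the number of complex places of a number field.

\begin{theo}\label{general}
Let $K$ be a totally imaginary number field that satisfies Leopoldt's conjecture at $p$. Every finite-dimensional Lie algebra over $\QQ_p$ that can be generated by $r_2+1$ elements occurs over $K$, for a pro-$p$ extension unramified outside $p$. In particular, and unconditionally, every finite-dimensional Lie algebra over $\QQ_p$ occurs in this way over $\QQ(\mu_{p^m})$ for all large $m$.
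\end{theo}

\bigbreak
\noindent\textbf{Methods.} Let $P$ be the Galois group of the maximal pro-$p$ extension of a number field $K$ unramified outside $p$. Greenberg's strategy is to choose $K$ so that $P$ is free, and to send its generators to eigenvectors for $\Gal(K/\QQ)$. Maire combines this with Kuranishi's theorem \cite{Ku} that semisimple Lie algebras have two generators. Freeness is a condition modulo $p$, and it is the source of the restrictions on $p$ and on the ramification. We use only that the relations of $P$ are linearly independent over $\QQ_p$. This is Leopoldt's conjecture, which Brumer \cite{Br} proved for all the fields we need. (A.~Ray \cite{Ra2} also avoids vanishing modulo $p$, by a lifting argument that starts modulo a high power of $p$.)

As in Weil's study of representation varieties \cite{We}, the implicit function theorem then shows that the representations of $P$ form a $p$-adic manifold near the trivial one. We realize the representations of the larger Galois group over $\QQ$ as the fixed points of $\Gal(K/\QQ)$ on a manifold of cocycles. Since we work in characteristic zero, it does not matter whether $p$ divides $[K:\QQ]$. It remains to find a tangent direction that generates the whole Lie algebra. For this we show that a semisimple algebra with an involution, inner or outer, whose fixed algebra contains no simple ideal is generated by one even and one odd element. Goursat's lemma lets us treat non-isomorphic simple ideals separately.

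\bigbreak
\noindent\textbf{The structure of this paper.}
Section \ref{Section-Deform} is pure group theory. There we deform a representation with finite image in a prescribed direction and determine when the deformations have open image.

Section \ref{Section-Generators} provides the directions, in the form of generators of Lie algebras adapted to a finite group of automorphisms.

Section \ref{Section-Galois} adds the arithmetic input and contains the proofs of the three theorems, followed by examples.

Section \ref{Section-Remaining} is about the involution-free algebras.

\section{Deformations of Representations with Finite Image}\label{Section-Deform}

In this section $H$ is a closed subgroup of $\GL_N(\QQ_p)$. Such a group is a $p$-adic Lie subgroup, and we write $\fh\subseteq M_N(\QQ_p)$ for its Lie algebra. A closed subgroup of $H$ is open if and only if its Lie algebra is $\fh$. We refer to \cite[Part II]{Se} for these facts and for the inverse and implicit function theorems. Put
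$$
U=H\cap\bigl(1+p^2M_N(\ZZ_p)\bigr),
$$
an open pro-$p$ subgroup of $H$. A closed subgroup containing $u\in U$ contains $u^s=\exp(s\log u)$ for all $s\in\ZZ_p$, so its Lie algebra contains $\log u$. All homomorphisms of topological groups are continuous.

\subsection{Rationally free groups}

\begin{defi}
A pro-$p$ group $P$ is \textbf{rationally free} if it has a finite presentation, with $d$ generators and $r$ relations, such that the vector space $W=P^{\mathrm{ab}}\otimes_{\ZZ_p}\QQ_p$ has dimension $d-r$.
\end{defi}

Equivalently, the matrix $A\in M_{r\times d}(\ZZ_p)$ whose rows are the abelianized relations has rank $r$. Fix such a presentation. Evaluation at the generators identifies $X=\mathrm{Hom}(P,U)$ with a subset of $U^d$. For a linear map $f:W\to\fh$ and $g\in P$, we write $f(g)$ for the value of $f$ at the image of $g$.

\begin{lemma}\label{smooth}
Near the trivial homomorphism, $X$ is an analytic submanifold of $U^d$, and its tangent space at that point is $\mathrm{Hom}(W,\fh)$. For $g\in P$ the map $\varphi\mapsto\varphi(g)$ is analytic, with differential $f\mapsto f(g)$ at the trivial homomorphism.
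\end{lemma}

\begin{proof}
An element $w$ of the free pro-$p$ group on $d$ generators defines a map $w:U^d\to U$. The value $w(1+Z_1,\dots,1+Z_d)$ is given by the Magnus expansion of $w$. This is a non-commutative power series with coefficients in $\ZZ_p$ of the form
$$
1+a_1Z_1+\dots+a_dZ_d+(\text{terms of degree}\geq 2),
$$
where $(a_i)\in\ZZ_p^d$ is the abelianization of $w$. So the map $w$ is analytic, and its differential at $(1,\dots,1)$ is $(Z_i)\mapsto\sum a_iZ_i$.

The relations therefore give an analytic map $U^d\to U^r$ whose fiber over $(1,\dots,1)$ is $X$. Its differential at $(1,\dots,1)$ is $A:\fh^d\to\fh^r$, which is surjective with kernel $\mathrm{Hom}(W,\fh)$. The implicit function theorem gives the first assertion. For the second, lift $g$ to an element $w$ of the free group.
\end{proof}

\subsection{Passing to a finite extension of the group}

We need the usual linearization of a finite group action.

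\begin{lemma}\label{linear}
Let a finite group $\Delta$ act analytically on a $p$-adic manifold $Y$, fixing a point $a_0$. Every $\Delta$-invariant tangent vector at $a_0$ is the velocity of an analytic arc through $a_0$ that consists of fixed points.
\end{lemma}

\begin{proof}
Let $\psi$ be a chart from a neighborhood of $a_0$ to $T_{a_0}Y$ with $\psi(a_0)=0$ and $d\psi=\mathrm{id}$ at $a_0$. The map
$$
\psi'=\frac{1}{|\Delta|}\sum_{\gamma\in\Delta}(d\gamma)^{-1}\circ\psi\circ\gamma
$$
is defined near $a_0$, is $\Delta$-equivariant, and has the same differential at $a_0$. Hence it is a chart on a smaller $\Delta$-stable neighborhood. For an invariant vector $v$ take the arc $t\mapsto\psi'^{-1}(tv)$.
\end{proof}

Now let $\Pi$ be a profinite group with an open normal subgroup $P$ that is a rationally free pro-$p$ group. Put $\Delta=\Pi/P$ and fix a homomorphism $\rho_0:\Delta\to H$, which we also view as a homomorphism on $\Pi$. After a change of basis we have $\rho_0(\Delta)\subseteq\GL_N(\ZZ_p)$, so that $\rho_0(\Delta)$ normalizes $U$. The group $\Delta$ acts on $W$ by conjugation and on $\fh$ through $\Ad\circ\rho_0$.

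\begin{prop}\label{deform}
Let $f:W\to\fh$ be a $\Delta$-equivariant linear map. For $t\in\ZZ_p$ close to $0$ there are homomorphisms $\rho_t:\Pi\to H$ such that $\rho_t(P)\subseteq U$ and
$$
\lim_{t\to 0}t^{-1}\log\rho_t(g)=f(g)\qquad\text{for all }g\in P.
$$
\end{prop}

\begin{proof}
Let $\Pi$ act on $\Delta$ by left multiplication. Let $Y$ be the set of continuous maps $a:\Pi\times\Delta\to H$ such that
$$
a(\pi,\delta)\in\rho_0(\pi)U\quad\text{and}\quad a(\pi\pi',\delta)=a(\pi,\pi'\delta)\,a(\pi',\delta).
$$
The group $\Delta$ acts on $Y$ by $(\gamma a)(\pi,\delta)=a(\pi,\delta\gamma)$. A fixed point does not depend on $\delta$, and so is a homomorphism $\Pi\to H$. One fixed point is $a_0(\pi,\delta)=\rho_0(\pi)$.

Choose representatives $s_\delta\in\Pi$ of the elements $\delta\in\Delta$, with $s_1=1$. To $a\in Y$ we attach
$$
\varphi=a(\,\cdot\,,1)|_P\in X,\qquad h_\delta=a(s_\delta,1)\in\rho_0(\delta)U,
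$$
where $h_1=1$. Computing $a(\pi s_\delta,1)$ in two ways gives
\begin{equation}\label{cocycle}
a(\pi,\delta)=h_{\pi\delta}\,\varphi(s_{\pi\delta}^{-1}\pi s_\delta)\,h_\delta^{-1}.
\end{equation}
Conversely, this formula defines an element of $Y$ for any choice of $\varphi$ and of the $h_\delta$ with $h_1=1$. Thus
$$
Y\simeq X\times\prod_{\delta\neq 1}\rho_0(\delta)U,
$$
and $a_0$ corresponds to the trivial $\varphi$ and to $h_\delta=\rho_0(\delta)$. By Lemma \ref{smooth} and \eqref{cocycle}, $Y$ is a manifold near $a_0$ and the maps $e_{\pi,\delta}:a\mapsto a(\pi,\delta)$ are analytic. The coordinates of $\gamma a$ are among these maps. So $\Delta$ acts analytically on a $\Delta$-stable neighborhood of $a_0$.

Let $v\in T_{a_0}Y$ be the vector with component $f$ along $X$ and all other components zero. For $g\in P$, formula \eqref{cocycle} reads $e_{g,\delta}(a)=h_\delta\,\varphi(s_\delta^{-1}gs_\delta)\,h_\delta^{-1}$. The equivariance of $f$ gives
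$$
de_{g,\delta}(v)=\Ad(\rho_0(\delta))\,f(s_\delta^{-1}gs_\delta)=f(g)\qquad\text{for every }\delta.
$$
Since $e_{g,1}\circ\gamma=e_{g,\gamma}$, the average $\bar v$ of $v$ under $\Delta$ still satisfies $de_{g,1}(\bar v)=f(g)$. Lemma \ref{linear} provides an arc $t\mapsto\rho_t$ of fixed points with velocity $\bar v$. For $g\in P$ we have $\rho_t(g)\in U$ and $\rho_t(g)=1+tf(g)+O(t^2)$, as required.
\end{proof}

\begin{cor}\label{open}
Suppose that $f(W)$ generates the Lie algebra $\fh$. Let $I\subseteq P$ be a closed subgroup whose image spans $W$, for instance $I=P$. Then $\rho_t(I)$ is open in $H$ for all small $t\neq 0$.
\end{cor}

\begin{proof}
Choose $g_1,\dots,g_s\in I$ whose images span $W$. Finitely many iterated brackets of the $f(g_i)$ form a basis of $\fh$. For small $t\neq 0$, the same brackets of the elements $t^{-1}\log\rho_t(g_i)$ form a basis as well. They lie in the Lie algebra of the compact group $\rho_t(I)$, which is therefore $\fh$.
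\end{proof}

\section{Generators of Lie Algebras with Symmetries}\label{Section-Generators}

In our applications over $\QQ$, an equivariant map $f$ amounts to two elements of $\fh$. One is fixed by $\Delta$, and the other is negated by complex conjugation. In this section we find such pairs that satisfy the hypothesis of Corollary \ref{open}.

\subsection{One even and one odd generator}

For an automorphism $\theta$ of a Lie algebra $\fg$ with $\theta^2=1$, write $\fg^{\pm}$ for its $(\pm1)$-eigenspaces. The next proof adapts Kuranishi's argument \cite{Ku}, which separates root vectors by means of a regular element.

\begin{prop}\label{evenodd}
Let $\fg$ be a reductive Lie algebra over a field $F$ of characteristic zero, with center $\fz$ of dimension at most one. Let $\theta$ be an automorphism with $\theta^2=1$ such that $\fg^+$ contains $\fz$ but contains no simple ideal of $\fg$. Let $\ft$ be a Cartan subalgebra of $\fg^+$. Then $\fg$ is generated by two elements $x\in\ft$ and $y\in\fg^-$.
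\end{prop}

\begin{proof}
The generating pairs form a Zariski open subset of $\ft\times\fg^-$, so it is enough to find one over $\overline F$. The hypothesis persists over $\overline F$: the sum of the simple ideals contained in $\fg^+\otimes\overline F$ is Galois stable, hence defined over $F$, hence zero. So we assume $F=\overline F$.

The subalgebra $\fg^+$ is reductive in $\fg$ \cite[Ch.~VII, \S1, no.~5]{Bo}. Hence $\ft$ is abelian, acts semisimply on $\fg$, and is its own centralizer in $\fg^+$. The centralizer $\fc$ of $\ft$ in $\fg$ is reductive and contains a Cartan subalgebra of $\fg$. We have $\fc=\ft\oplus\fa$ with $\fa=\fc\cap\fg^-$, and $[\fc,\fc]=[\fa,\fa]\subseteq\ft$ is central in $\fc$. So $\fc$ is abelian, and is itself a Cartan subalgebra. Let $\Phi$ be its root system. Then $\theta$ acts on $\Phi$ by an isometry, and no root vanishes on $\ft$.

We claim that if two roots $\alpha,\beta$ agree on $\ft$, then $\beta\in\{\alpha,\theta\alpha\}$. Indeed $\alpha+\theta\alpha=\beta+\theta\beta\neq 0$, so
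$$
(\alpha,\beta)+(\theta\alpha,\beta)=\tfrac12\,(\beta+\theta\beta,\beta+\theta\beta)>0.
$$
After replacing $\alpha$ by $\theta\alpha$ if necessary, we have $(\alpha,\beta)>0$. Then $\alpha-\beta$ is zero or a root. It vanishes on $\ft$, so it is zero.

Let $\Psi$ be the $\theta$-stable set of roots $\alpha$ with $\fg_\alpha\not\subseteq\fg^+$, and choose a basis $e_\alpha$ of each root space. A root is non-zero on $\fa$ exactly when $\theta\alpha\neq\alpha$. Choose $a\in\fa$ on which none of these roots vanishes, and put
$$
y=a+\sum_{\alpha}(e_\alpha-\theta e_\alpha)\in\fg^-,
$$
where $\alpha$ runs over representatives of the $\theta$-orbits in $\Psi$. Choose $x\in\ft$ at which the distinct weights of $\ft$ on $\fg$, including zero, take distinct values. If $\fz\neq 0$, we also require $x\notin[\fg,\fg]$.

Let $\fl$ be the subalgebra generated by $x$ and $y$. By the claim, the displayed summands of $y$ lie in different eigenspaces of $\ad(x)$, so each of them lies in $\fl$. If $\alpha\in\Psi$ is fixed by $\theta$, then $\theta e_\alpha=-e_\alpha$, and so $e_\alpha\in\fl$. If $\alpha$ is a representative that is not fixed, then
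$$
[a,e_\alpha-\theta e_\alpha]=\alpha(a)(e_\alpha+\theta e_\alpha)
$$
shows that both $e_\alpha$ and $\theta e_\alpha$ lie in $\fl$. Hence $\fl$ contains the subalgebra $\fm$ generated by all $\fg_\alpha$ with $\alpha\in\Psi$.

We show that $\fm$ is an ideal. It is normalized by $\fc$ and by itself, so consider a root $\gamma\notin\Psi$. Then $\theta e_\gamma=e_\gamma$, and also $-\gamma\notin\Psi$ because the Killing form is $\theta$-invariant. So $\alpha+\gamma\neq 0$ for $\alpha\in\Psi$. Suppose that $\alpha+\gamma$ is a root. If $\theta\alpha\neq\alpha$, then $\theta(\alpha+\gamma)\neq\alpha+\gamma$. If $\theta\alpha=\alpha$, then $\theta$ acts by $-1$ on $\fg_{\alpha+\gamma}=[\fg_\gamma,\fg_\alpha]$. In both cases $\alpha+\gamma\in\Psi$. Thus $\ad(e_\gamma)$ preserves the span of the generators of $\fm$, and $\fm$ is an ideal.

Every simple ideal of $\fg$ has a root in $\Psi$, since otherwise it would be generated by root spaces inside $\fg^+$. Therefore $\fm=[\fg,\fg]$. Together with $x$ this spans $\fg$.
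\end{proof}

\begin{rem}\label{two}
Apply the proposition to $\fg\oplus\fg$, with $\fg$ semisimple and $\theta$ exchanging the summands. Projecting to one summand recovers Kuranishi's theorem that $\fg$ has two generators.
\end{rem}

\subsection{An odd number of copies}

The summands of $\fs^m$ can be exchanged in pairs when $m$ is even. When $m$ is odd we use the dihedral group $D_m$ of permutations $j\mapsto\pm j+b$ of $\ZZ/m\ZZ$. Let $c\in D_m$ be the reflection $j\mapsto-j$.

\begin{lemma}\label{dihedral}
Let $\fs$ be a simple Lie algebra over $\QQ_p$ and let $m\geq 3$ be odd. Let $D_m$ permute the summands of $\fs^m$. There are $x,y\in\fs^m$, with $x$ fixed by $D_m$ and $cy=-y$, such that $x$ and the $D_m$-orbit of $y$ generate $\fs^m$.
\end{lemma}

\begin{proof}
Write $\fs^m=\fs\otimes R$, where $R=\QQ_p^m$ has primitive idempotents $\varepsilon_j$ for $j\in\ZZ/m\ZZ$. Let $R_0\subset R$ consist of the vectors with coordinate sum zero. Choose generators $u,v$ of $\fs$ and put
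$$
x=u\otimes 1,\qquad y=v\otimes(\varepsilon_1-\varepsilon_{-1}).
$$
As $m$ is odd, the orbit of $y$ spans $v\otimes R_0$. So the subalgebra in question contains $V\otimes R_0$, where $V$ is the span of the elements $\ad(u)^iv$ for $i\geq 0$.

The subalgebra of $\fs$ generated by $V$ is non-zero and stable under $\ad(u)$ and $\ad(v)$, so it is $\fs$. Hence the iterated brackets of $k\geq 2$ elements of $V$ span $[\fs,\fs]=\fs$. For each $k\geq 2$ the products of $k$ elements of $R_0$ span $R$, because
$$
\varepsilon_j=(\varepsilon_j-\varepsilon_{j+1})^{k-1}(\varepsilon_j-\varepsilon_{j-1}).
$$
It follows that $V\otimes R_0$ generates $\fs\otimes R$.
\end{proof}

\subsection{Existence of involutions}

Let $D$ be a central division algebra of degree $n\geq 3$ over a finite extension $E/\QQ_p$, and view $\fsl_1(D)$ as a Lie algebra over $\QQ_p$. Its automorphisms act on its centroid, which is $E$. An $E$-linear automorphism is induced by an automorphism of $D$ or by the negative of an anti-automorphism of $D$ over $E$ \cite[Ch.~X]{Ja}. There is no such anti-automorphism, since $D$ has order $n>2$ in the Brauer group. By the Skolem--Noether theorem we get an exact sequence
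\begin{equation}\label{aut}
1\longrightarrow D^\times/E^\times\longrightarrow\Aut(\fsl_1(D))\longrightarrow\Aut(E/\QQ_p).
\end{equation}

\begin{lemma}\label{involutions}
A simple Lie algebra $\fs$ over $\QQ_p$ is involution-free if and only if $\fs\simeq\fsl_1(D)$, where the degree $n$ of $D$ over its center $E$ and the order of $\Aut(E/\QQ_p)$ are both odd.
\end{lemma}

\begin{proof}
If $\fs$ is isotropic, its adjoint group contains $\Gm$, and $-1\in\Gm$ is an involution. So let $\fs=\fsl_1(D)$. If $n$ is even, then $D$ contains a quadratic extension $E(\sqrt b)$, and conjugation by $\sqrt b$ is an involution.

Let $n$ be odd. Suppose that $E$ has an automorphism $\tau$ of order two over $\QQ_p$, with fixed field $E_0$. There is a division algebra $D_0$ of degree $n$ over $E_0$ with $2\,\mathrm{inv}(D_0)=\mathrm{inv}(D)$. Then $D\simeq D_0\otimes_{E_0}E$, and $1\otimes\tau$ is an involution of $\fs$. If there is no such $\tau$, then by \eqref{aut} an involution would come from an element $b\in D\setminus E$ with $b^2\in E$. This is impossible, because the degree of a subfield of $D$ over $E$ divides $n$.
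\end{proof}

\section{Galois Representations with Open Image}\label{Section-Galois}

In this section $K$ is a totally imaginary number field and $M$ is its maximal pro-$p$ extension unramified outside $p$. Put $P=\Gal(M/K)$ and $W=P^{\mathrm{ab}}\otimes_{\ZZ_p}\QQ_p$. We use the following known results, all valid for $p=2$ as well.
\begin{itemize}
\item The group $P$ has a finite presentation with $d$ generators and $r$ relations, where $d-r\geq r_2+1$. This is due to Shafarevich; see \cite[Ch.~11]{Ko} or \cite[Ch.~X, \S7]{NSW}.
\item Class field theory and the $p$-adic logarithm give an $\Aut(K)$-equivariant exact sequence
\begin{equation}\label{cft}
\mathcal O_K^\times\otimes_\ZZ\QQ_p\longrightarrow K\otimes_\QQ\QQ_p\longrightarrow W\longrightarrow 0.
\end{equation}
For $v\mid p$, the image of $K_v$ is the span of the image of an inertia group at $v$. Leopoldt's conjecture says that the first map is injective, or equivalently that $\dim W=r_2+1$ \cite[Ch.~X, \S3]{NSW}.
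\item Leopoldt's conjecture holds at every $p$ if $K$ is abelian over $\QQ$ or over an imaginary quadratic field \cite{Br}.
\end{itemize}

\begin{lemma}\label{leopoldt}
Suppose that $K$ satisfies Leopoldt's conjecture at $p$. Then $P$ is rationally free. If moreover $K/\QQ$ is Galois with group $\Delta$, and $c\in\Delta$ is a complex conjugation, then
$$
W\simeq\QQ_p\oplus\Ind_{\langle c\rangle}^{\Delta}(\mathrm{sgn}).
$$
\end{lemma}

\begin{proof}
We have $r_2+1=\dim W\geq d-r\geq r_2+1$, which gives the first assertion. By the normal basis theorem and the unit theorem,
$$
K\otimes\QQ_p\simeq\Ind_{\langle c\rangle}^\Delta(1)\oplus\Ind_{\langle c\rangle}^\Delta(\mathrm{sgn}),\qquad
(\mathcal O_K^\times\otimes\QQ_p)\oplus\QQ_p\simeq\Ind_{\langle c\rangle}^\Delta(1).
$$
The second assertion follows from \eqref{cft}, as $\QQ_p[\Delta]$ is semisimple.
\end{proof}

The next proposition reduces all our results over $\QQ$ to those of Section \ref{Section-Generators}.

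\begin{prop}\label{criterion}
Suppose that $K/\QQ$ is Galois with group $\Delta$ and satisfies Leopoldt's conjecture at $p$. Let $H$ be a closed subgroup of $\GL_N(\QQ_p)$ with Lie algebra $\fh$, and let $\rho_0:\Delta\to H$ be a homomorphism. Suppose that there are $x\in\fh^\Delta$ and $y\in\fh$ with $cy=-y$ such that $x$ and the $\Delta$-orbit of $y$ generate $\fh$.

Then there is a homomorphism $\rho:G_\QQ\to H$ with open image that is unramified at every prime not dividing $p\cdot\mathrm{disc}(K)$. If $K$ has only one prime above $p$, we can choose $\rho$ so that the inertia group at $p$ has open image.
\end{prop}

\begin{proof}
The field $M$ is Galois over $\QQ$ and is unramified at the stated primes. By Lemma \ref{leopoldt} and Frobenius reciprocity, there is an equivariant map $f:W\to\fh$ whose image is spanned by $x$ and the orbit of $y$. Apply Proposition \ref{deform} and Corollary \ref{open} to $\Pi=\Gal(M/\QQ)$. If there is only one prime above $p$, then by \eqref{cft} we may take for $I$ an inertia group at that prime.
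\end{proof}

\subsection{The isotropic case}

\begin{proof}[Proof of Theorem \ref{groups}]
Let $K=\QQ(\mu_p)$ if $p$ is odd and $K=\QQ(i)$ if $p=2$. This field is abelian, is unramified outside $p$, and has one prime above $p$. Let $\omega:\Delta\to\ZZ_p^\times$ be the Teichm\"uller character, so that $\omega(c)=-1$. Take $H=G(\QQ_p)$ and $\rho_0=\lambda\circ\omega$.

Complex conjugation acts on $\fg=\mathrm{Lie}(G)$ by $\theta=\Ad(\lambda(-1))$. By hypothesis, $\fg^+$ contains the center and no simple ideal. Choose a maximal torus $T$ of $G$ over $\QQ_p$ containing the image of $\lambda$. Its Lie algebra $\ft$ is fixed pointwise by $\Delta$ and is a Cartan subalgebra of $\fg^+$. Proposition \ref{evenodd} gives generators $x\in\ft$ and $y\in\fg^-$, and Proposition \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $G$ be the adjoint group of $\fg$. It is the product of its $\QQ_p$-simple factors, and each of them has an injective cocharacter over $\QQ_p$. The product of these cocharacters satisfies the hypothesis of Theorem \ref{groups}. The field cut out by the resulting $\rho$ is the required extension.
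\end{proof}

\begin{exmp}
For $G=\GL_n$ take $\lambda(z)=\mathrm{diag}(z,1,\dots,1)$. A compact subgroup stabilizes a lattice, so for every $n$ and every $p$ we get a representation $G_\QQ\to\GL_n(\ZZ_p)$ with open image, unramified outside $p$. For $\mathrm{GSp}_{2n}$ take $\lambda(z)=\mathrm{diag}(z1_n,1_n)$.

A split almost simple group of rank at least two has simple roots $\alpha,\beta$ with $\langle\beta,\alpha^\vee\rangle=-1$, and we may take $\lambda=\alpha^\vee$. For instance, an open subgroup of $E_8(\QQ_2)$ is the Galois group of an extension of $\QQ$ ramified only at $2$.
\end{exmp}

\begin{exmp}
Let $E/\QQ_p$ be any finite extension and $G_1$ an isotropic, absolutely simple, adjoint group over $E$. It may be a unitary group, a triality form of $D_4$, or a non-split form of $E_6$ or $E_7$. Theorem \ref{groups} applies to $(\mathrm{Res}^E_{\QQ_p}G_1)^m$ for every $m$. So there are $m$ representations $G_\QQ\to G_1(E)$, all unramified outside $p$, whose joint image is open in $G_1(E)^m$.
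\end{exmp}

\subsection{The general semisimple case}

For a semisimple algebra $\fg$, the group $\Aut(\fg)$ is closed in $\GL(\fg)$ and has Lie algebra $\fg$. Its adjoint action is the given action on $\fg$. Working in this group allows complex conjugation to act by an outer automorphism.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Suppose that $L_1/\QQ$ and $L_2/\QQ$ realize semisimple algebras $\fg_1$ and $\fg_2$, and that no simple ideal of $\fg_1$ is isomorphic to one of $\fg_2$. The Lie algebra of $\Gal(L_1L_2/\QQ)$ is a subalgebra of $\fg_1\oplus\fg_2$ that surjects onto both summands. By Goursat's lemma it is $\fg_1\oplus\fg_2$. So we may assume $\fg=\fs^m$ with $\fs$ simple. We take $H=\Aut(\fg)$.

If $\fs$ has an involution, let $\theta$ act by it on each summand. Otherwise, if $m$ is even, let $\theta$ exchange the summands in pairs. In both cases $\fg^+$ contains no simple ideal. Take $K=\QQ(i)$ and $\rho_0(c)=\theta$, and apply Propositions \ref{evenodd} and \ref{criterion}.

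In the remaining case $m$ is odd and at least $3$. Choose a prime $q\equiv-1\pmod{4m}$. The ring class field of $\QQ(i)$ of conductor $q$ is cyclic of degree $(q+1)/2$ over $\QQ(i)$, and complex conjugation acts on its Galois group by inversion. Let $K$ be its subfield of degree $m$ over $\QQ(i)$. Then $K$ satisfies Leopoldt's conjecture, and there is an isomorphism $\Gal(K/\QQ)\simeq D_m$ that takes complex conjugation to the reflection $c$. Let $\rho_0$ be the permutation action on $\fs^m$, and apply Lemma \ref{dihedral} and Proposition \ref{criterion}.
\end{proof}

\begin{rem}\label{ramification}
Any imaginary quadratic field can replace $\QQ(i)$ in the second paragraph of the proof. So a simple algebra with an involution always occurs over $\QQ$ with ramification only at $2$ and $p$. If $p=2$ or $p\equiv 3\pmod 4$, it occurs with ramification only at $p$, as one sees by taking $K=\QQ(\sqrt{-p})$.
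\end{rem}

\subsection{Arbitrary Lie algebras}

\begin{proof}[Proof of Theorems \ref{general} and \ref{main}(iii)]
Let $\fh$ be generated by $r_2+1$ elements. By Ado's theorem we may assume $\fh\subseteq M_N(\QQ_p)$. The Campbell--Hausdorff formula shows that $H=\exp(\fh\cap p^2M_N(\ZZ_p))$ is a compact group with Lie algebra $\fh$ \cite[Ch.~9]{DDMS}. Since $\dim W=r_2+1$, there is a linear map $f:W\to\fh$ whose image generates $\fh$. By Lemma \ref{leopoldt} we can apply Corollary \ref{open} with $\Pi=P$. This gives a homomorphism $P\to H$ with open image.

The fields $\QQ(\mu_{p^m})$ satisfy Leopoldt's conjecture, and their number of complex places tends to infinity with $m$. This finishes the proof of Theorem \ref{general}. An imaginary quadratic field has $r_2+1=2$, so Theorem \ref{main}(iii) follows from Remark \ref{two}.
\end{proof}

\section{The Involution-Free Algebras}\label{Section-Remaining}

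In this section $\fs=\fsl_1(D)$ is involution-free, with $D$ of odd degree $n\geq 3$ over its center $E$. If $L/\QQ$ realizes $\fs$, then the adjoint action of $\Gal(L/\QQ)$ gives a homomorphism
$$
\rho:G_\QQ\longrightarrow\Aut(\fs)
$$
with open image. This homomorphism must be trivial on complex conjugation. Proposition \ref{criterion} cannot produce it, since the element $y$ would have to be zero. For extensions ramified only at $p$, there are cases in which no construction can succeed.

\begin{prop}\label{negative}
Suppose that $p=2$, or that $E=\QQ_p$ and $n$ is prime to $p(p-1)$. Then $\fs$ does not occur over $\QQ$ for an extension unramified outside $p$.
\end{prop}

\begin{proof}
Suppose that $\rho$ as above is unramified outside $p$, and let $\Gamma$ be its image. By the Kronecker--Weber theorem, $\Gamma^{\mathrm{ab}}$ is a quotient of $\ZZ_p^\times$. So every homomorphism from $\Gamma$ to a finite solvable group of order prime to $p(p-1)$ is trivial.

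Let $\FF_q$ be the residue field of $E$. The three groups
$$
\Aut(E/\QQ_p),\qquad \ZZ/n\ZZ,\qquad \FF_{q^n}^\times/\FF_q^\times
$$
are solvable, the first because it is the Galois group of an extension of local fields. Their orders are prime to $p(p-1)$. For $p=2$ this says that they are odd. In the other case, note that $(p^n-1)/(p-1)$ is congruent to $1$ modulo $p$ and to $n$ modulo $p-1$.

By \eqref{aut} we get $\Gamma\subseteq D^\times/E^\times$. The valuation of $D$ maps this group to $\ZZ/n\ZZ$, so $\Gamma\subseteq\mathcal O_D^\times/\mathcal O_E^\times$. Reduction maps the latter to $\FF_{q^n}^\times/\FF_q^\times$ with pro-$p$ kernel, so $\Gamma$ is a pro-$p$ group. As $\rho$ kills complex conjugation, $\Gamma^{\mathrm{ab}}$ is a quotient of the procyclic group $\ZZ_p^\times/\{\pm1\}$. By the Burnside basis theorem $\Gamma$ is procyclic, and so it is not open in $\Aut(\fs)$.
\end{proof}

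Combining this with Remark \ref{ramification}, we get a classification at the prime $2$.

\begin{cor}
A simple Lie algebra over $\QQ_2$ occurs over $\QQ$ for an extension unramified outside $2$ if and only if it has an automorphism of order two.
\end{cor}

By Theorem \ref{main}(ii) and the Goursat argument in its proof, a positive answer to the following question would imply that every semisimple $p$-adic Lie algebra occurs over $\QQ$ with finite ramification. We leave it open.

\begin{ques}
Does every involution-free simple Lie algebra over $\QQ_p$ occur over $\QQ$ for a finitely ramified extension?
\end{ques}

\end{document}
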